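\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\vol{\mathrm{vol}}
\def\Gn{\mathrm{G}_n}
\def\dlat{\mathrm{d}}
\def\Mean#1#2#3{\mathcal{M}_{#1}^{\lambda}\left(#2,#3\right)}
\def\floor#1{\left\lfloor #1 \right\rfloor}
\def\ceil#1{\left\lceil #1 \right\rceil}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of discrete Brunn-Minkowski inequalities]{A short proof of the Brunn-Minkowski type inequalities for the lattice point enumerator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
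A short self-contained proof is given of the inequality
\[
\Gn\bigl((1-\lambda)K+\lambda L+(-1,1)^n\bigr)^{1/n}\geq(1-\lambda)\Gn(K)^{1/n}+\lambda\Gn(L)^{1/n}
\]
of Iglesias, Yepes Nicol\'as and Zvavitch, for all non-empty bounded sets $K,L\subset\R^n$ and all $\lambda\in(0,1)$, and of its functional version in the whole range of exponents. The proof combines rounding with the Hadwiger-Ohmann bisection of boxes.

The same method shows that a suitable translate of $[0,1)^n$ can replace $(-1,1)^n$, and it answers a question of these authors.
\end{abstract}

\maketitle

\section{Introduction and notation}

We work in $\R^n$, with Lebesgue measure $\vol(\cdot)$, and we write $|A|$ for the cardinality of a finite set $A$. The lattice point enumerator of a bounded set $M\subset\R^n$ is $\Gn(M)=|M\cap\Z^n|$, and $\chi_{_M}$ is its characteristic function. Linear combinations of sets are taken pointwise, so that $tK+sL=\{tx+sy:x\in K,\,y\in L\}$.

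The floor $\floor{x}$ and the ceiling $\ceil{x}$ of a vector are computed coordinatewise. We put $C=[0,1)^n$ and call the sets $z+C$, $z\in\Z^n$, \emph{cells}. They partition $\R^n$, and $x$ lies in the cell $\floor{x}+C$. A \emph{box} is a product of $n$ bounded intervals of the form $[a,b)$; the empty box is allowed.

\medskip

For non-empty compact sets $K,L\subset\R^n$ and $\lambda\in(0,1)$, the \emph{Brunn-Minkowski inequality} (see the survey \cite{G}) reads
\[
\vol\bigl((1-\lambda)K+\lambda L\bigr)^{1/n}\geq(1-\lambda)\vol(K)^{1/n}+\lambda\vol(L)^{1/n}.
\]
It fails for $\Gn$, since a convex combination of two lattice points need not be a lattice point. Substitutes for the cardinality of sums of finite sets were found by Gardner and Gronchi \cite{GG} and by Green and Tao \cite{GT}, among others. For $\Gn$ itself, Iglesias, Yepes Nicol\'as and Zvavitch \cite{IYNZ} showed that it suffices to add the cube $(-1,1)^n$ to $(1-\lambda)K+\lambda L$, and they proved a functional form of this fact. These are Theorems \ref{t:BM} and \ref{t:BBL} below.

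Their proof starts with an inequality on the line, obtained by induction on a number of intervals. It passes to functions through level sets, and to $\R^n$ by induction on the dimension. To include sets without lattice points, this scheme is run a second time for rational coefficients, and a perturbation argument then handles irrational $\lambda$.

Halikias, Klartag and Slomka \cite{HKS} recovered the multiplicative form of the inequality for $\lambda=1/2$ by another method. Extensions to general linear combinations and to $L_p$ combinations, for sets containing lattice points, appear in \cite{ILYN,HCLYN}. There are also general procedures that turn an inequality for sets into one for functions \cite{vH,MMRR}; they take the former as their input. This leaves the following question.

\begin{question}\label{q:direct}
Can Theorems \ref{t:BM} and \ref{t:BBL} be proved directly in $\R^n$, by one elementary argument that is valid for every $\lambda$?
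\end{question}

\section{Main results}\label{s:main}

We answer Question \ref{q:direct} with a proof that contains a single induction and quotes no inequality other than H\"older's. It needs no one-dimensional case, no level sets and no approximation of $\lambda$. The geometric statement is the following.

\begin{theorem}[{\cite[Theorem~2.1]{IYNZ}}]\label{t:BM}
For all non-empty bounded sets $K,L\subset\R^n$ and all $\lambda\in(0,1)$, the sharp inequality
\begin{equation}\label{e:BM}
\Gn\bigl((1-\lambda)K+\lambda L+(-1,1)^n\bigr)^{1/n}\geq(1-\lambda)\Gn(K)^{1/n}+\lambda\Gn(L)^{1/n}
\end{equation}
holds.
\end{theorem}

The functional statement involves $p$-means. For $a,b>0$ and real $p\neq0$, let
\[
\Mean{p}{a}{b}=\bigl((1-\lambda)a^p+\lambda b^p\bigr)^{1/p}.
\]
This extends continuously to $p=-\infty,0,\infty$, with the values $\min\{a,b\}$, $a^{1-\lambda}b^\lambda$ and $\max\{a,b\}$. When $ab=0$, every mean is taken to be $0$. For $-1/n\leq p\leq\infty$ we always write
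\[
q=\frac{p}{np+1},
\]
understood as $-\infty$ if $p=-1/n$ and as $1/n$ if $p=\infty$. Finally, given $h:\R^n\longrightarrow\R_{\geq0}$, we set
\[
h^\diamond(z)=\sup_{u\in(-1,1)^n}h(z+u)\in[0,\infty].
\]

\begin{theorem}[{\cite[Theorem~2.2]{IYNZ}}]\label{t:BBL}
Fix $\lambda\in(0,1)$, $-1/n\leq p\leq\infty$ and non-empty bounded sets $K,L\subset\R^n$, and put $M=(1-\lambda)K+\lambda L+(-1,1)^n$. If $f,g,h:\R^n\longrightarrow\R_{\geq0}$ satisfy
\[
h\bigl((1-\lambda)x+\lambda y\bigr)\geq\Mean{p}{f(x)}{g(y)}
\]
whenever $x\in K$ and $y\in L$, then
\begin{equation}\label{e:BBL}
\sum_{z\in M\cap\Z^n}h^\diamond(z)\geq\Mean{q}{\sum_{x\in K\cap\Z^n}f(x)}{\sum_{y\in L\cap\Z^n}g(y)}.
\end{equation}
\end{theorem}

We will spread the value at each lattice point over its cell. The open cube then arises from the identity $C-C=(-1,1)^n$. Indeed, since $w-\floor{w}\in C$, for all $v,w\in\R^n$ we have
\begin{equation}\label{e:round}
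w\in v+C\quad\Longrightarrow\quad\floor{w}\in v+(-1,1)^n.
\end{equation}

The ingredients have well-known precedents. Lattice points are replaced by unit cubes in \cite[Lemma~2.4]{GT}, and this is used in \cite[Section~3]{IYNZ} for sums of subsets of $\Z^n$. Closest to \eqref{e:round} is the way in which Hern\'andez Cifre and Lucas \cite{HCL} add cubes both before and after combining two bodies, in their discrete log-Brunn-Minkowski inequalities. The induction in Lemma \ref{l:boxes} is the bisection argument of Hadwiger and Ohmann \cite{HO}, carried out with weights (compare \cite{Bo}, and \cite{MMRR} for a variant that cuts along level sets). Our contribution is to observe that these ideas together give both theorems in full.

We begin with the numerical inequality that starts the induction.

\begin{lemma}\label{l:Holder}
Let $\lambda\in(0,1)$, $-1/n\leq p\leq\infty$ and $a,b,\alpha_i,\beta_i>0$, and put $\alpha=\alpha_1\cdots\alpha_n$ and $\beta=\beta_1\cdots\beta_n$. Then
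\begin{equation}\label{e:Holder}
\Mean{p}{a}{b}\prod_{i=1}^n\Mean{1}{\alpha_i}{\beta_i}\geq\Mean{q}{a\alpha}{b\beta}.
\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality \cite[Section~2.7]{HLP} says that
\[
\textstyle\Mean{r}{\prod_j a_j}{\prod_j b_j}\leq\prod_j\Mean{r_j}{a_j}{b_j}
\]
for finitely many positive reals $a_j,b_j,r_j$ with $1/r=\sum_j1/r_j$. If $0<p<\infty$, then $1/q=1/p+n$, and \eqref{e:Holder} is an instance of it. If $-1/n<p<0$, then $q<0$ and $1/(-p)=1/(-q)+n$, so
\[
\Mean{-p}{\frac1a}{\frac1b}\leq\Mean{-q}{\frac1{a\alpha}}{\frac1{b\beta}}\prod_{i=1}^n\Mean{1}{\alpha_i}{\beta_i}.
\]
This is \eqref{e:Holder} again, because $\Mean{-r}{1/a}{1/b}=1/\Mean{r}{a}{b}$. The values $p=-1/n,0,\infty$ follow by continuity.
\end{proof}

\begin{lemma}\label{l:boxes}
Let $\lambda\in(0,1)$ and $-1/n\leq p\leq\infty$. Let $F,G:\R^n\longrightarrow\R_{\geq0}$ be constant on each cell, and let $H:\R^n\longrightarrow[0,\infty]$ be measurable, with
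\begin{equation}\label{e:hyp}
H\bigl((1-\lambda)x+\lambda y\bigr)\geq\Mean{p}{F(x)}{G(y)}\quad\text{for all }x,y\in\R^n.
\end{equation}
Then, for all boxes $P$ and $Q$,
\[
\int_{(1-\lambda)P+\lambda Q}H\geq\Mean{q}{\int_PF}{\int_QG}.
\]
\end{lemma}

\begin{proof}
We use induction on the number of cells meeting $P$ plus the number of cells meeting $Q$. We may assume that $\int_PF$ and $\int_QG$ are positive, since otherwise the right-hand side is $0$. Put $R=(1-\lambda)P+\lambda Q$.

Suppose that $P$ and $Q$ meet one cell each, and let $\alpha_i$ and $\beta_i$ be their respective edge lengths. Then $F$ is a constant $a>0$ on $P$, and $G$ is a constant $b>0$ on $Q$. The box $R$ has edge lengths $\Mean{1}{\alpha_i}{\beta_i}$, and $H\geq\Mean{p}{a}{b}$ on it, so Lemma \ref{l:Holder} gives the claim.

Otherwise one of the boxes, say $P$, meets two cells (the other case is symmetric). Then there are an index $i$ and an integer $k$ such that both
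\[
P_-=\{x\in P:x_i<k\}\quad\text{and}\quad P_+=\{x\in P:x_i\geq k\}
\]
are non-empty. No cell meets both, so each of them meets fewer cells than $P$. Let $\theta_\pm=\int_{P_\pm}F\big/\int_PF$, so that $\theta_-+\theta_+=1$. By the intermediate value theorem there is $c\in\R$ for which the boxes
\[
Q_-=\{y\in Q:y_i<c\}\quad\text{and}\quad Q_+=\{y\in Q:y_i\geq c\}
\]
satisfy $\int_{Q_\pm}G=\theta_\pm\int_QG$. Neither meets more cells than $Q$. The subsets $R_\pm=(1-\lambda)P_\pm+\lambda Q_\pm$ of $R$ are disjoint, because the $i$-th coordinate is less than $(1-\lambda)k+\lambda c$ on $R_-$ and at least this number on $R_+$. The induction hypothesis and the homogeneity of the mean now give
\[
\int_RH\geq\int_{R_-}H+\int_{R_+}H\geq(\theta_-+\theta_+)\,\Mean{q}{\int_PF}{\int_QG}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BBL}]
With the convention $\infty\cdot0=0$, define
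\[
F(x)=(f\chi_{_K})(\floor{x}),\quad G(y)=(g\chi_{_L})(\floor{y}),\quad H(w)=(h^\diamond\chi_{_M})(\floor{w}).
\]
These functions are constant on each cell and vanish outside some box $P$, and their integrals are the three sums in \eqref{e:BBL}. By Lemma \ref{l:boxes} with $Q=P$, it only remains to check \eqref{e:hyp} when $F(x)G(y)>0$. In that case $\floor{x}\in K$ and $\floor{y}\in L$. Put
\[
w=(1-\lambda)x+\lambda y\quad\text{and}\quad v=(1-\lambda)\floor{x}+\lambda\floor{y}.
\]
Since $C$ is convex, $w\in v+C$, and so $\floor{w}\in v+(-1,1)^n\subset M$ by \eqref{e:round}. Therefore
\[
H(w)=h^\diamond(\floor{w})\geq h(v)\geq\Mean{p}{F(x)}{G(y)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BM}]
If $\Gn(K)\Gn(L)>0$, take $p=\infty$ and $f=g=h\equiv1$ in Theorem \ref{t:BBL}. Otherwise, say $\Gn(L)=0$, and pick any $y\in L$. The set
\[
(1-\lambda)\bigl((K\cap\Z^n)+C\bigr)+\lambda y
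\]
has volume $(1-\lambda)^n\Gn(K)$ and lies in $(1-\lambda)K+\lambda L+C$. By \eqref{e:round}, it is covered by the cells $z+C$ with $z\in M\cap\Z^n$, where $M$ is as in Theorem \ref{t:BBL}. Hence $\Gn(M)\geq(1-\lambda)^n\Gn(K)$, which is \eqref{e:BM}.

For $K=L=[0,m]^n$ with $m\in\N$, both sides of \eqref{e:BM} equal $m+1$.
\end{proof}

\begin{remark}
Lemma \ref{l:boxes} is an elementary case of the Borell-Brascamp-Lieb inequality \cite{Bo,BL}, according to which \eqref{e:hyp} implies $\int H\geq\Mean{q}{\int F}{\int G}$ for all non-negative integrable functions. Thus the last two proofs also deduce the discrete inequalities from the continuous one. This complements the opposite implication, proved in \cite{IYNZ} under regularity assumptions. The loss that occurs when points are replaced by balls, noted in \cite{GG} and recalled in \cite{IYNZ}, is absent here because the cells tile $\R^n$.
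\end{remark}

\section{Relations with other inequalities}

We close with two consequences of the method, which are not needed for Section \ref{s:main}. Iglesias, Lucas and Yepes Nicol\'as extended \eqref{e:BM} to other coefficients as follows.

\begin{thm}[\cite{ILYN}]\label{t:ILYN}
If $t,s\geq0$ and $K,L\subset\R^n$ are bounded, with $\Gn(K)\Gn(L)>0$, then
\[
\Gn\bigl(tK+sL+(-1,\ceil{t+s})^n\bigr)^{1/n}\geq t\,\Gn(K)^{1/n}+s\,\Gn(L)^{1/n}.
\]
\end{thm}

If we use Blichfeldt's averaging over translates \cite{Bl} in place of \eqref{e:round}, we obtain a smaller cube.

\begin{theorem}\label{t:translate}
Let $t,s>0$ and let $K,L\subset\R^n$ be non-empty and bounded. Then there exists $u\in C$, depending on these data, such that
\begin{equation}\label{e:translate}
\Gn\bigl(tK+sL+[0,t+s)^n-u\bigr)^{1/n}\geq t\,\Gn(K)^{1/n}+s\,\Gn(L)^{1/n}.
\end{equation}
\end{theorem}

Since $[0,t+s)^n-u\subset(-1,t+s)^n$, both the ceiling and the assumption $\Gn(K)\Gn(L)>0$ can be dropped from Theorem \ref{t:ILYN} when $t,s>0$ and the sets are non-empty. For $t+s=1$ we see that the cube in \eqref{e:BM}, which has volume $2^n$, always contains a cube of volume $1$ that suffices.

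\begin{proof}
Let $A=K\cap\Z^n$ if this set is non-empty, and let $A$ consist of one point of $K$ otherwise. Define $B\subset L$ likewise, and put
\[
S=t(A+C)+s(B+C)\subset tK+sL+[0,t+s)^n.
\]
We claim that $\vol(S)^{1/n}$ is at least the right-hand side of \eqref{e:translate}. If $\Gn(K)\Gn(L)=0$, this holds because $S$ contains translates of $t(A+C)$ and of $s(B+C)$. Otherwise, apply Lemma \ref{l:boxes} with $p=\infty$, $\lambda=s/(t+s)$ and a large box $P=Q$ to the characteristic functions of $A+C$, $B+C$ and $(t+s)^{-1}S$. Finally,
\[
\int_C\Gn(S-u)\,\dlat u=\sum_{z\in\Z^n}\int_C\chi_{_S}(z+u)\,\dlat u=\vol(S),
\]
so $\Gn(S-u)\geq\vol(S)$ for some $u\in C$.
\end{proof}

For $\lambda=1/2$ and $\Gn(K)\Gn(L)>0$, it is shown in \cite[Section~3]{IYNZ} that $[0,1]^n$ may replace $(-1,1)^n$ in \eqref{e:BM}, and the authors ask there whether the positivity assumption is necessary. It is not.

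\begin{corollary}
All non-empty bounded sets $K,L\subset\R^n$ satisfy
\[
\Gn\left(\frac{K+L}{2}+[0,1]^n\right)^{1/n}\geq\frac{\Gn(K)^{1/n}+\Gn(L)^{1/n}}{2}.
\]
\end{corollary}

\begin{proof}
If $\Gn(K)\Gn(L)>0$, we may assume that $K,L\subset\Z^n$. Take $u$ from Theorem \ref{t:translate} with $t=s=1/2$. Integer translations preserve $\Gn$, so we may move $u$ into $[-1/2,1/2)^n$. If $v\in(K+L)/2$ and $z\in(v+C-u)\cap\Z^n$, then the coordinates of $z-v$ lie in $\frac12\Z\cap(-1/2,3/2)=\{0,1/2,1\}$. Thus $z\in v+[0,1]^n$, and the claim follows from \eqref{e:translate}.

If instead, say, $\Gn(L)=0$, fix $y\in L$. The map $x\mapsto\ceil{(x+y)/2}$ sends $K\cap\Z^n$ to lattice points of $(K+L)/2+[0,1]^n$ and takes each value at most $2^n$ times. Hence there are at least $2^{-n}\Gn(K)$ such points.
\end{proof}

\end{document}
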